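\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\reals}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\epsilon}

\begin{document}

\title[A short proof of the critical condition]{A short proof of the critical
form boundedness criterion for the axially symmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS Subject Classifications: 35Q30, 35B07, 35B65.}

\begin{abstract}
Q. S. Zhang proved that an axially symmetric Leray-Hopf solution of the
Navier-Stokes equations is smooth if $|v_\theta|/r+v_\theta^2$ is form bounded
near the axis with a small constant. Here $v_\theta$ is the angular velocity and
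$r$ is the distance to the axis. We give a short proof, which allows any
constant below $1/2$ and does not need $rv_\theta$ to be bounded initially.

The proof combines the known energy estimate for $(\om_r/r,\om_\theta/r)$ with
Ladyzhenskaya's two dimensional inequality, written with a weight $1/r$ that can
be put on either derivative. This inequality replaces the maximum principle and
partial regularity. It also replaces the further energy estimates and
continuation lemmas with which earlier proofs end, because it gives the Serrin
condition $v\in L^8_tL^4_x$ directly.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the Navier-Stokes equations for a velocity $v$ and a pressure $p$,
\begin{equation}
\label{ns}
\pd_t v+(v\cdot\nab)v+\nab p=\Delta v,\qquad \operatorname{div}v=0
\qquad\text{in }\reals^3\times(0,\infty),
\end{equation}
with $v(\cdot,0)=v_0\in L^2(\reals^3)$. As in \cite{Le} and \cite{RRS}, a
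Leray-Hopf solution is a weak solution that satisfies
\begin{equation}
\label{energy}
\|v(t)\|_2^2+2\int_s^t\|\nab v(\tau)\|_2^2\,d\tau\le\|v(s)\|_2^2
\qquad\text{for all }t>s,
\end{equation}
for $s=0$ and for almost every $s>0$. Let $r,\theta,x_3$ be cylindrical
coordinates, with orthonormal frame $e_r,e_\theta,e_3$. The solution is axially
symmetric if
\[
v=v_r(r,x_3,t)\,e_r+v_\theta(r,x_3,t)\,e_\theta+v_3(r,x_3,t)\,e_3 .
\]
Its vorticity $\om=\operatorname{curl}v$ then has the components
\begin{equation}
\label{curl}
\om_r=-\pd_3v_\theta,\qquad \om_\theta=\pd_3v_r-\pd_rv_3,\qquad
\om_3=\frac1r\pd_r(rv_\theta).
\end{equation}
With $b=v_re_r+v_3e_3$, which is divergence free, the first two components solve
\begin{equation}
\label{vort}
\begin{cases}
\pd_t\om_r+b\cdot\nab\om_r=\big(\Delta-\frac1{r^2}\big)\om_r
   +(\om_r\pd_r+\om_3\pd_3)v_r,\\[3pt]
\pd_t\om_\theta+b\cdot\nab\om_\theta=\big(\Delta-\frac1{r^2}\big)\om_\theta
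   +\frac{v_r}{r}\om_\theta+\frac{2v_\theta}{r}\pd_3v_\theta .
\end{cases}
\end{equation}
Since $\pd_3v_3=-\pd_rv_r-v_r/r$, we also have
$(\Delta-\frac1{r^2})v_r=\pd_3\om_\theta$.

Global regularity for $v_\theta=0$ goes back to Ladyzhenskaya \cite{L68} and to
Ukhovskii and Yudovich \cite{UY}. For flows with swirl, the results of Chen,
Strain, Tsai and Yau \cite{CSTY} and of Koch, Nadirashvili, Seregin and
\v{S}ver\'ak \cite{KNSS} exclude singularities when $|v|\le C/r$. The component
$v_\theta$ obeys this bound if it does so initially, because $rv_\theta$
satisfies a maximum principle (see \cite{CL}). This has led to a search for
regularity conditions on $v_\theta$ alone.

Put
\[
J=\frac{\om_r}{r},\qquad \Om=\frac{\om_\theta}{r},\qquad W=\frac{v_r}{r},
\qquad L=\Delta+\frac2r\pd_r .
\]
As $(\Delta-\frac1{r^2})(rf)=rLf$, division of the last three equations by $r$
gives
\begin{equation}
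\label{sys}
\begin{cases}
\pd_tJ+b\cdot\nab J=LJ+(\om_r\pd_r+\om_3\pd_3)W,\\[2pt]
\pd_t\Om+b\cdot\nab\Om=L\Om-\frac{2v_\theta}{r}J,\\[2pt]
LW=\pd_3\Om .
\end{cases}
\end{equation}
H. Chen, D. Fang and T. Zhang \cite{CFZ} introduced the pair $(J,\Om)$ and used
it to obtain almost critical conditions on $v_\theta$. Q. S. Zhang \cite{Z} then
proved regularity in the following scaling invariant class.

\begin{definition}[\cite{Z}]
\label{def}
The angular velocity $v_\theta$ belongs to the $\lam_1$ critical class if, for
some $a\in(0,1)$ and $\lam_2>0$,
\begin{equation}
\label{fbc}
\int_0^t\!\!\int\Big(\frac{|v_\theta|}{r}+v_\theta^2\Big)\psi^2\,dxds
\le\lam_1\int_0^t\!\!\int|\nab\psi|^2\,dxds
+\frac{\lam_2}{a^2}\int_0^t\!\!\int\psi^2\,dxds
\end{equation}
whenever $t\ge0$ and $\psi=\psi(x,s)$ is smooth, axially symmetric in $x$, and
supported in $\{r<a,\ |x_3|<l\}$ for some $l\ge a$.
\end{definition}

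\begin{remark}
\label{remlog}
As observed in \cite{Z}, if $|v_\theta|\le C_0r^{-1}|\ln r|^{-2-\e}$ for
$r<1/2$, with any $C_0,\e>0$, then $v_\theta$ belongs to this class for every
$\lam_1>0$. We recall the reason at the end of the paper. For pointwise bounds
of this type, the exponent $2+\e$ has since been lowered to $2$ by Lei and Zhang
\cite{LZ}, to $3/2$ (with $C_0=1$) by Wei \cite{W}, and to $5/4$ (with $C_0$
small) by Palasek \cite{P}; see also the draft of Zhou \cite{Zh}.
\end{remark}

We prove the theorem of \cite{Z} in the following form.

\begin{theorem}
\label{main}
Let $v$ be an axially symmetric Leray-Hopf solution of \eqref{ns} with
$v_0\in L^2(\reals^3)$. If $v_\theta$ belongs to the $\lam_1$ critical class for
some $\lam_1\in(0,1/2)$, then $v$ is smooth in $\reals^3\times(0,\infty)$.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{Z}, which assumes in addition that
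$rv_{0,\theta}\in L^\infty$, and in which $\lam_1$ is a number below $1/112$
determined by the norms of certain singular integrals.
\end{remark}

The original proof localizes by partial regularity. It adds the equation for
$\om_3$ to \eqref{sys}, estimates the drift terms created by the cut off, and
derives a localized form of a singular integral identity of Miao and Zheng
\cite{MZ}. The simplest earlier argument that we know is that of Lei and Zhang
\cite{LZ}, together with Wei's elementary proof \cite[Lemma 2.1]{W} of the
bounds on $W$ from \cite{HLL} and \cite{MZ}. It works on the whole space and has
three parts.
\begin{enumerate}
\item[(a)] The maximum principle for $rv_\theta$ controls the region away from
the axis.
\item[(b)] An energy estimate for \eqref{sys} bounds $J$ and $\Om$ in
$L^\infty_tL^2_x$.
\item[(c)] A bound on $W$ in $L^\infty_x$, an $L^4$ energy estimate for the
equation of $v_\theta$, and an $L^2$ energy estimate for the equation of
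$\om_\theta$ lead in turn to a Serrin condition.
\end{enumerate}
In place of (c), the papers \cite{W}, \cite{P} and \cite{Zh} quote a
continuation lemma of \cite{CFZ}. That lemma rests on an energy estimate for
$v_\theta^2/r$ and on a further regularity criterion for $v_\theta/r$.

We keep (b), which is Steps 3 and 4 below and is due to the authors just named.
Our contribution is that (a) and (c) can both be replaced by one calculus
inequality. Ladyzhenskaya \cite{L59} bounds the $L^4$ norm of a function of two
variables by integrating once in each direction. For the measure $r\,drdx_3$
this costs a factor $1/r$, and one is free to attach the factor to either
derivative. Away from the axis the factor is bounded, and this removes (a). To
remove (c), we attach it to $\pd_3$ for $v_r$ and $v_\theta$, and to $\pd_r$ for
$v_3$. By \eqref{curl},
\begin{equation}
\label{three}
\frac{\pd_3v_r}{r}=\pd_3W,\qquad \frac{\pd_3v_\theta}{r}=-J,\qquad
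\frac{\pd_rv_3}{r}=\pd_3W-\Om,
\end{equation}
and all three quantities are controlled by (b). The result is
\begin{equation}
\label{key}
\|v\|_4^4\le 3\,\|v\|_2^2\,\|\nab v\|_2\,\big(\|J\|_2+3\|\Om\|_2\big),
\end{equation}
an inequality at a fixed time that uses no evolution equation. Squaring it
produces $\|\nab v\|_2^2$, which is integrable in time by \eqref{energy}.

Two related uses of this kind of argument should be mentioned. A planar
interpolation inequality is applied away from the axis in \cite{CFZ}. The bound
on $v_\theta^2$ by a vertical integral of $r|v_\theta J|$ appears, for another
purpose, in \cite[Lemma 2.2]{W} and in \cite{P}.

In the next section, integrals without a stated domain are over $\reals^3$, and
$\|\cdot\|_q$ is the norm of $L^q(\reals^3)$. For axially symmetric integrands,
$dx=2\pi r\,drdx_3$. The letter $S$ stands for constants that depend only on
$a$, $\lam_1$, $\lam_2$ and $\|v_0\|_2$.

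\section{Proof of the theorem}

We quote only the classical theory of \eqref{ns}, which does not involve axial
symmetry (see \cite{Le}, \cite{OP}, \cite{RRS}): \emph{for almost every $t_0>0$
there is $T\in(t_0,\infty]$ such that $v\in C^\infty((t_0,T);H^m(\reals^3))$ for
all $m$, and, if $T<\infty$,}
\begin{equation}
\label{serrin}
\int_{t_1}^T\|v(t)\|_4^8\,dt=\infty\qquad\text{for every }t_1\in(t_0,T).
\end{equation}
Here $t_0$ is any time at which $v(t_0)\in H^1$ and \eqref{energy} holds with
$s=t_0$. The number $T$ is the maximal existence time of the strong solution
starting from $v(t_0)$, which equals $v$ by weak-strong uniqueness, and
\eqref{serrin} is the Ladyzhenskaya-Prodi-Serrin criterion with
$\frac34+\frac28=1$. Since $t_0$ can be taken arbitrarily small, it is enough to
show that $T=\infty$. We suppose that $T<\infty$ and work at times
$t\in(t_0,T)$.

At these times, division by $r$ causes no trouble. If $u$ is a smooth axially
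symmetric vector field, then integrating $\pd_r(ru_r)$ and $\pd_r(ru_\theta)$
from the axis gives
\[
\Big(\frac{u_r}{r},\frac{u_\theta}{r}\Big)(x)=\int_0^1
\big(\pd_1u_1+\pd_2u_2,\ \pd_1u_2-\pd_2u_1\big)(\sigma x_1,\sigma x_2,x_3)\,
\sigma\,d\sigma .
\]
By Minkowski's inequality, the $H^m$ norm of the left side is at most
$C\|u\|_{H^{m+1}}$. Hence $W$, $v_\theta/r$, $J$ and $\Om$ are smooth functions
of $t$ with values in every $H^m$. This justifies the integrations by parts
below.

\medskip
{\it Step 1. Ladyzhenskaya's inequality with a movable weight.}

Let $f,g\in H^1(\reals^3)$ be axially symmetric functions, let $\rho\ge0$, and
let $k=0$ or $k=1$. We claim that
\begin{equation}
\label{lady}
\int_{r>\rho}f^2g^2\,dx\le
\int_{r>\rho}\frac{|f\,\pd_3f|}{r^{k}}\,dx\
\int_{r>\rho}\frac{|g\,\pd_rg|}{r^{1-k}}\,dx .
\end{equation}
Integrating from infinity along a vertical line and along a radial line, we have
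for almost every $(r,x_3)$ with $r>\rho$,
\[
r^{1-k}f^2(r,x_3)\le2r^{1-k}\int_{\reals}|f\,\pd_3f|(r,z)\,dz,
\qquad
r^kg^2(r,x_3)\le2\int_\rho^\infty\sigma^k|g\,\pd_rg|(\sigma,x_3)\,d\sigma .
\]
In the second bound we used $r^k\le\sigma^k$ for $\sigma\ge r$. The first right
side depends only on $r$, and the second only on $x_3$. Multiplying the two
bounds and integrating against $2\pi\,drdx_3$ gives \eqref{lady}, with the
constant $2/\pi<1$.

\medskip
{\it Step 2. The form bound on the whole space.}

Write $V=|v_\theta|/r+v_\theta^2$. We show that every axially symmetric
$f\in H^1(\reals^3)$ satisfies, at each time $t\in(t_0,T)$,
\begin{equation}
\label{form}
\int Vf^2\,dx\le\frac12\|\nab f\|_2^2+h(t)\|f\|_2^2,
\qquad h(t)=S\big(1+\|\nab v(t)\|_2^2\big).
\end{equation}
As $V(\cdot,t)$ is bounded, we may assume by density that
$f\in C_c^\infty(\reals^3)$.

Fix a smooth $\phi=\phi(r)$ with values in $[0,1]$, equal to $1$ for $r\le a/2$
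and to $0$ for $r\ge3a/4$. Use $\psi=\chi(s)\phi f$ in \eqref{fbc} on the time
interval $[0,T]$. Since $\chi\in C_c^\infty(t_0,T)$ is arbitrary and $V$ is
continuous, the inequality for $\phi f$ holds at each fixed time. Therefore
\begin{align*}
\int_{r\le a/2}Vf^2\,dx
&\le\lam_1\|\nab(\phi f)\|_2^2+\frac{\lam_2}{a^2}\|f\|_2^2\\
&\le\lam_1\|\nab f\|_2^2+S\|f\|_2\|\nab f\|_2+S\|f\|_2^2 .
\end{align*}
For $r>a/2$ we have $V\le a^{-2}+2v_\theta^2$. So \eqref{lady}, with
$g=v_\theta$, $k=0$ and $\rho=a/2$, gives
\[
\int_{r>a/2}Vf^2\,dx\le\frac1{a^2}\|f\|_2^2
+\frac4a\|v\|_2\|\nab v\|_2\,\|f\|_2\|\nab f\|_2 .
\]
Add the two bounds. Since $\|v\|_2\le\|v_0\|_2$ and $\lam_1<1/2$, Young's
inequality yields \eqref{form}. By \eqref{energy}, $h$ is integrable on
$(t_0,T)$.

\medskip
{\it Step 3. Bounds on $W$.}

Let $f$ be axially symmetric and belong to every $H^m$. Then
\[
f\,\frac2r\pd_rf=\frac1r\pd_r(f^2),\qquad
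\nab f\cdot\nab\Big(\frac2r\pd_rf\Big)
=\frac1r\pd_r|\nab f|^2-\frac{2(\pd_rf)^2}{r^2}.
\]
For $F=f^2$ and for $F=|\nab f|^2$ we have
$\int\frac1r\pd_rF\,dx=-2\pi\int_{\reals}F|_{r=0}\,dx_3\le0$. Hence
\begin{equation}
\label{coer}
\|\nab f\|_2^2\le-\int f\,Lf\,dx,\qquad
\|\nab^2f\|_2^2\le-\int\nab f\cdot\nab Lf\,dx .
\end{equation}
Take $f=W$ and recall that $LW=\pd_3\Om$. After an integration by parts in
$x_3$, the right sides become $\int\Om\,\pd_3W\,dx$ and
$\int\nab\Om\cdot\nab\pd_3W\,dx$. By the Cauchy-Schwarz inequality,
\begin{equation}
\label{ell}
\|\nab W\|_2\le\|\Om\|_2,\qquad\|\nab^2W\|_2\le\|\nab\Om\|_2 .
\end{equation}

\medskip
{\it Step 4. Bounds on $J$ and $\Om$.}

Let $E=\|J\|_2^2+\|\Om\|_2^2$. Multiply the first two equations of \eqref{sys}
by $J$ and $\Om$ respectively, and integrate. The drift terms vanish because
$\operatorname{div}b=0$. Since
$r(\om_r,\om_3)=(-\pd_3,\pd_r)(rv_\theta)$, and $rv_\theta$ vanishes on the
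axis, integration by parts gives
\[
\int J\,(\om_r\pd_r+\om_3\pd_3)W\,dx
=\int v_\theta\,(\pd_3J\,\pd_rW-\pd_rJ\,\pd_3W)\,dx .
\]
Together with the first inequality in \eqref{coer}, this shows that
\begin{align*}
\frac12E'+\|\nab J\|_2^2+\|\nab\Om\|_2^2
&\le\int|v_\theta|\,|\nab J|\,|\nab W|\,dx+2\int\frac{|v_\theta|}{r}|J\Om|\,dx\\
&\le\frac12\|\nab J\|_2^2+\int V\Big(J^2+\Om^2+\frac12|\nab W|^2\Big)dx .
\end{align*}
Apply \eqref{form} to $f=J$, $f=\Om$ and $f=|\nab W|$, noting that
$\big|\nab|\nab W|\big|\le|\nab^2W|$. By \eqref{ell}, the last line is at most
\[
\|\nab J\|_2^2+\frac34\|\nab\Om\|_2^2+\frac32hE .
\]
Thus $E'\le3hE$. Fix $t_1\in(t_0,T)$. As $h$ is integrable,
\begin{equation}
\label{Ebound}
M:=\sup_{t_1\le t<T}E(t)<\infty .
\end{equation}

\medskip
{\it Step 5. End of the proof.}

Use \eqref{lady} with $\rho=0$ and with $f=g$ equal to a component of $v$. We
take $k=1$ for $v_r$ and $v_\theta$, and $k=0$ for $v_3$. By \eqref{three} and
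the Cauchy-Schwarz inequality,
\begin{align*}
\|v_r\|_4^4&\le\|v\|_2^2\,\|\nab v\|_2\,\|\pd_3W\|_2,\\
\|v_\theta\|_4^4&\le\|v\|_2^2\,\|\nab v\|_2\,\|J\|_2,\\
\|v_3\|_4^4&\le\|v\|_2^2\,\|\nab v\|_2\,\|\pd_3W-\Om\|_2 .
\end{align*}
Since $|v|^4\le3(v_r^4+v_\theta^4+v_3^4)$ and $\|\pd_3W\|_2\le\|\Om\|_2$, this
proves \eqref{key}. Now square \eqref{key} and use
$(\|J\|_2+3\|\Om\|_2)^2\le10E$. From \eqref{Ebound} and \eqref{energy} we get
\[
\int_{t_1}^T\|v\|_4^8\,dt\le90M\|v_0\|_2^4\int_{t_1}^T\|\nab v\|_2^2\,dt
\le45M\|v_0\|_2^6<\infty .
\]
This contradicts \eqref{serrin}. Hence $T=\infty$, and the theorem is proved.
\qed

\begin{remark}
In the proof in \cite{Z}, inequality \eqref{fbc} is used for a single $l$,
chosen so large that $v$ and $\nab v$ stay bounded for $|x_3|\ge2l/3$. That much
is also enough here. One lets $\phi$ in Step 2 cut off between $|x_3|=2l/3$ and
$|x_3|=l$ as well. In the region $|x_3|\ge 2l/3$ the function
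$V\le|\nab v|+|v|^2$ is bounded, so $h$ only changes by a constant.
\end{remark}

It remains to justify the first statement of Remark \ref{remlog}, which was not
used in the proof. Let $\psi$ be smooth and compactly supported in $\{r<a\}$,
where $a\le1/e$. The derivative of $1/|\ln r|$ is $1/(r|\ln r|^2)$, so
\[
\int\frac{\psi^2}{r^2|\ln r|^2}\,dx=-2\int\frac{\psi\,\pd_r\psi}{r|\ln r|}\,dx,
\qquad\text{and hence}\qquad
\int\frac{\psi^2}{r^2|\ln r|^2}\,dx\le4\|\pd_r\psi\|_2^2 .
\]
This is the classical two dimensional Hardy inequality. If
$|v_\theta|\le C_0r^{-1}|\ln r|^{-2-\e}$, then
$V\le(C_0+C_0^2)|\ln a|^{-\e}\,r^{-2}|\ln r|^{-2}$ for $r<a$. So \eqref{fbc}
holds with $\lam_1=4(C_0+C_0^2)|\ln a|^{-\e}$, which tends to $0$ with $a$.

\end{document}
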